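\documentclass[11pt]{article}
\usepackage[textwidth=5.5in,textheight=9in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notes}{Notes}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{l}}
\newcommand{\Qal}{\mathbb{Q}^{\mathrm{al}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}

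\begin{document}

\title{Honda's theorem over function fields and the generalized Tate conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grothendieck's generalized Tate conjecture predicts that, over a finitely
generated field of characteristic $p$, a motive of weight one with integral
Frobenius eigenvalues comes from an abelian variety. We deduce this from the
Tate and Hodge standard conjectures over finite fields and the variational Tate
conjecture over a power series ring. The same hypotheses then give the
generalized Tate conjecture for all threefolds, and a classification of the
abelian varieties over a global function field up to isogeny. These results are
conditional; the three hypotheses are open.
\end{abstract}

\tableofcontents

\subsubsection*{Introduction}

To pass from the Hodge or Tate conjecture to its generalized form, one has to
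produce a variety with prescribed cohomology. Over $\mathbb{C}$, Riemann's
theorem does this in weight one (Grothendieck 1969). Over a finite field,
Honda's theorem does it in all weights, and so there the Tate conjecture implies
the generalized Tate conjecture (Milne and Ramachandran 2009, \S 1). Over a
function field of characteristic $p$ neither theorem is available. The main
existence theorem is that of Drinfeld (1977), which attaches an abelian variety
to a local system of rank two on a curve having infinite local monodromy at some
point. Krishnamoorthy and P\'al (2021, 2022) extended it to bases of higher
dimension, and they conjecture that the condition on the local monodromy is
unnecessary. Lafforgue (2002) realizes local systems of any rank on a curve in
the cohomology of varieties, but not in degree one.

We show that the missing existence theorem, in weight one and arbitrary rank,
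follows from conjectures that speak only of algebraic cycles on given varieties
(Theorem \ref{A}). The method is to apply Honda's theorem at a single closed
point, and to deform the resulting abelian variety along a Zariski dense formal
arc. The generalized Tate conjecture then follows for every representation whose
slopes at each $p$-adic place lie in an interval of length one (Theorem
\ref{B}), and hence for all varieties of dimension at most three. Over a global
function field we obtain an analogue of the Honda--Tate classification (Theorem
\ref{HT}), which contains the conjecture of Krishnamoorthy and P\'al for curves.

This falls short of settling these questions. We prove implications only, and
we have not been able to deduce the variational hypothesis from the Tate
conjecture. We do show that, given the other two hypotheses, the cases of it
that we use are necessary for the conclusion (see \ref{nec}).

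\subsubsection*{Notations}

We fix distinct primes $p$ and $l$, an algebraic closure $\F$ of $\F_p$, and an
algebraic closure $\Ql$ of $\Q_l$. The field of algebraic numbers in $\Ql$ is
$\Qal$. A \emph{Weil $q$-number of weight $w$} is an $\alpha\in\Qal$ whose
complex conjugates all have absolute value $q^{w/2}$ and such that $q^n\alpha$
is integral for some $n$. It is a unit away from $p$, and
$\bar\alpha=q^w/\alpha$.

Throughout, $K$ is a finitely generated field of characteristic $p$, with
algebraic closure $\bar K$ and absolute Galois group $G_K$. A \emph{model} of
$K$ is a smooth connected $\F_p$-variety $U$ with function field $K$. A closed
point $x$ of $U$ has a residue field with $q_x$ elements and a geometric
Frobenius element $F_x$. ``Almost all $x$'' means all closed points of some
model. A \emph{representation} is a continuous representation of $G_K$ on a
finite-dimensional $\Ql$-vector space that factors through $\pi_1(U)$ for some
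model $U$. One representation \emph{occurs} in another if it is isomorphic to a
subquotient of it. For a variety $X$ over $K$, we put
$H^i(X)=H^i_{\mathrm{et}}(X_{\bar K},\Ql)$.

Cycles have rational coefficients. On the regular schemes that arise, we
identify cycle classes with elements of $K_0\otimes\Q$. Thus they can be pulled
back, and they have \'etale and crystalline cohomology classes.

\section{The conjectures}

\subsection*{Effective representations}

\begin{para}
A representation $V$ is of \emph{weight} $w$ if, for almost all $x$, the
eigenvalues of $F_x$ on $V$ are Weil $q_x$-numbers of weight $w$. It is
\emph{effective} if, in addition, they are algebraic integers. An irreducible
representation is \emph{geometric} if it occurs in $H^i(X)(r)$ for some smooth
projective $X$ over $K$ and some $i,r$. It then has weight $i-2r$.

Let $V$ be of weight $w$, and let $v$ be a valuation of $\Qal$ over $p$. The
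\emph{$v$-slopes} of $V$ on a model $U$ are the numbers $v(\alpha)/v(q_x)$, with
$x$ a closed point of $U$ and $\alpha$ an eigenvalue of $F_x$. We call $V$
\emph{narrow} if there is a model on which, for each $v$, the $v$-slopes lie in
a closed interval of length one.
\end{para}

\begin{example}\label{ex}
The slopes of an effective representation of weight $w$ lie in $[0,w]$, and so
it is narrow if $w\le1$. An irreducible representation of weight $w$ and rank
at most two is narrow, because it is a constant twist of one whose determinant
has finite order, and the slopes of the latter lie in $[-\frac12,\frac12]$
(Drinfeld and Kedlaya 2017, \S 1.3).
\end{example}

For $X$ smooth and projective over $K$, let $N^rH^i(X)$ be the space of classes
that vanish on the complement of some closed subset of codimension $\ge r$.

\begin{conjecture}[cf.\ Grothendieck 1968, \S 10]\label{GTC}
If $V\subset H^i(X)$ is an irreducible subrepresentation and $V(r)$ is
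effective, then $V\subset N^rH^i(X)$.
\end{conjecture}

\subsection*{The hypotheses}

\begin{para}\label{iso}
Let $R=\F[[t]]$, $W=W(\F)$, and $S=W[[t]]$, and let $\sigma$ be the lift of
Frobenius to $S$ with $\sigma(t)=t^p$. By an \emph{$F$-isocrystal over $R$} we
mean a module $\cN=M[1/p]$, where $M$ is a finite free $S$-module with a
topologically quasi-nilpotent connection, together with a horizontal isomorphism
$\Phi\colon\sigma^*\cN\to\cN$. Its special fibre $\cN_0$ is obtained by setting
$t=0$. Its generic fibre is obtained from the map $S\to W(\Omega)$,
$t\mapsto[t]$, where $\Omega$ is an algebraic closure of $\F((t))$. A horizontal
section is determined by its value at $t=0$. Finitely generated reflexive
$S$-modules are free, and so the image of an idempotent endomorphism of an
$F$-isocrystal is again one.

For $Y$ smooth and projective over $R$, the module
$\cH^i(Y)=H^i_{\mathrm{crys}}(Y/S)[1/p]$ is an $F$-isocrystal. Its fibres are
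the rational crystalline cohomology groups of the geometric fibres of $Y$, and
the K\"unneth formula and Poincar\'e duality hold (Berthelot and Ogus 1978,
\S 7; Ogus 1984, \S 3).
\end{para}

\begin{para}
We consider the following statements.
\begin{itemize}
\item[(T)] For every smooth projective variety over a finite field $\F_q$ of
characteristic $p$ and every $r$, the zeta function has a pole at $q^{-r}$ whose
order is the rank of the group of cycles of codimension $r$ modulo numerical
equivalence.
\item[(I)] The Hodge standard conjecture holds for smooth projective varieties
over $\F$: if $Y$ has dimension $d$ and ample class $L$, then
$(-1)^r\langle a\cdot b\cdot L^{d-2r}\rangle$ is positive definite on the
primitive algebraic classes of codimension $r\le d/2$.
\item[(V)] Let $Y$ be smooth and projective over $R$, and let $z$ be a cycle of
codimension $r$ on its special fibre $Y_0$. If the crystalline class of $z$ is
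the value at $t=0$ of a horizontal section of $\cH^{2r}(Y)$, then it is the
class of the restriction to $Y_0$ of a cycle on $Y$.
\end{itemize}
Statement (T) is the Tate conjecture in its strong form. It implies that, over
finite fields, Frobenius acts semisimply on $l$-adic cohomology, the cycles span
the invariants in $H^{2r}(r)$, and both $l$-adic and crystalline homological
equivalence agree with numerical equivalence (Tate 1994, \S 2; Milne 1994,
\S 1).

Statement (V) is the counterpart in equal characteristic of the $p$-adic
variational Hodge conjecture of Fontaine and Messing (see Bloch, Esnault, and
Kerz 2014). Morrow (2019) formulates the corresponding conjecture over a smooth
variety. Over a power series ring he proves it for divisors, and he proves an
infinitesimal form of it in all codimensions.
\end{para}

\subsection*{Statement of the theorems}

\begin{theorem}\label{A}
Assume {\rm(T)}, {\rm(I)}, and {\rm(V)}. Every irreducible geometric
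representation of $G_K$ that is effective of weight one occurs in $H^1(A)$ for
some abelian variety $A$ over $K$.
\end{theorem}

\begin{theorem}\label{B}
Assume {\rm(T)}, {\rm(I)}, and {\rm(V)}. Then Conjecture \ref{GTC} holds
whenever $V$ is narrow. In particular, it holds when $i\le 2r+1$, and when $V$
has rank at most two.
\end{theorem}

\section{Motives over finitely generated fields}

In this section we assume (T). The results are essentially known (for the
first, cf.\ Ambrosi 2018), and we include proofs in the form needed.

\begin{proposition}\label{tate}
Let $X$ be smooth and projective over $K$.
\begin{enumerate}
\item[(a)] The representations $H^i(X)$ are semisimple.
\item[(b)] The classes of cycles span $H^{2r}(X)(r)^{G_K}$.
\item[(c)] Homological and numerical equivalence agree on $X$, and cycle classes
that are independent over $\Q$ are independent over $\Ql$.
\end{enumerate}
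\end{proposition}

\begin{proof}
Extend $X$ to a smooth projective morphism $f\colon\cX\to U$ over a model.

(a) Let $G$ and $G'$ be the Zariski closures of the arithmetic and geometric
monodromy groups. The normal subgroup $G'$ is reductive (Deligne 1980, 3.4.1).
The image of any $F_x$ in $G/G'$ is semisimple, and the closed subgroup it
generates has finite index. Hence $G$ is reductive.

(b) The Leray spectral sequence of $f$ degenerates (Deligne 1968; 1980, 4.1.1),
and so $H^{2r}(\cX_\F)$ maps onto $H^0(U_\F,R^{2r}f_*\Ql)$, which is pure of
weight $2r$. Choose an alteration $\cX'\to\cX$ such that $\cX'$ is the
complement of a strict normal crossings divisor in a smooth projective variety
$\bar\cX$ (de Jong 1996, 4.1). The push-forward
$H^{2r}(\cX'_\F)\to H^{2r}(\cX_\F)$ is surjective, and $H^{2r}(\bar\cX_\F)$ maps
onto the part of weight $2r$ of its source. The composite
\[
H^{2r}(\bar\cX_\F)(r)\longrightarrow H^0(U_\F,R^{2r}f_*\Ql(r))
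\]
is therefore surjective. It takes cycle classes to cycle classes. As Frobenius
acts semisimply on the source, the map is surjective on Frobenius invariants.

(c) By (a), Poincar\'e duality restricts to a perfect pairing on the invariants.
By (b), both sides of this pairing are spanned by cycles, and on cycles it takes
rational values.
\end{proof}

\begin{para}\label{mot}
Part (c), applied to $X\times X$ over the finite extensions of $K$, implies the
Lefschetz standard conjecture for $X$ (Kleiman 1994, \S\S 4--5). Thus the
K\"unneth projectors are algebraic, and so is the operator $*$ attached to an
ample class (Kleiman 1968, \S 1.4). Being Galois invariant, they are represented
by cycles over $K$. The motives over $K$ for homological equivalence form a
semisimple category (Jannsen 1992), and their realizations $H(N)$ satisfy
\begin{equation}\label{ff}
\Hom(N,N')\otimes\Ql\simeq\Hom_{G_K}(H(N),H(N')).
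\end{equation}
The form $\psi_X(a,b)=\langle a\cup *b\rangle$ is a morphism of motives
$h^i(X)\otimes h^i(X)\to\Q(-i)$.
\end{para}

Two irreducible representations of weight $w$ are \emph{conjugate} if some
automorphism of $\Qal$ carries the characteristic polynomial of $F_x$ on the
first to that on the second for almost all $x$. A conjugate of an effective
representation is effective.

\begin{lemma}\label{conj}
Let $N$ be a simple summand of $h^i(X)(r)$. The irreducible constituents of
$H(N)$ form one conjugacy class. For each of them, the characteristic
polynomials of almost all $F_x$ have coefficients in a single number field.
\end{lemma}

\begin{proof}
Let $Z$ be the centre of the division algebra $\End(N)$, and let
$[\End(N):Z]=d^2$. By (\ref{ff}), $H(N)=\bigoplus_\tau V_\tau^{\,d}$, where
$\tau$ runs over the embeddings $Z\to\Ql$, the $V_\tau$ are irreducible, and $Z$
acts on $V_\tau^{\,d}$ through $\tau$. Take a model over which $N$ and its
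endomorphisms extend. For $z\in Z$, the trace of $zF_x^n$ on $H(N)$ is given by
an intersection number, and so it is rational. It therefore equals
$\Tr_{Z/\Q}(zc)$ for a unique $c\in Z$ independent of $z$, and then
$\Tr(F_x^n|V_\tau)=\tau(c)/d$. Hence the $V_\tau$ are conjugate, with
coefficients in $\tau(Z)$. By the Chebotarev density theorem, they have no other
conjugates.
\end{proof}

\begin{lemma}\label{honda}
Let $N$ be a motive over a finite field such that $H(N)$ is effective of weight
one. Then $N$ is isomorphic to $h^1(A_0)$ for some abelian variety $A_0$.
\end{lemma}

\begin{proof}
We may suppose that $N$ is simple. By Honda (1968), an eigenvalue of Frobenius
on $H(N)$ is also an eigenvalue on $H^1(B)$ for some abelian variety $B$. By
(\ref{ff}) and semisimplicity, $N$ is a summand of $h^1(B)$. The endomorphisms
of $h^1(B)$ are those of $B$ up to isogeny, and so this summand is $h^1$ of an
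isogeny factor of $B$.
\end{proof}

A homomorphism $\mu\colon A_0^\vee\to A_0$ induces a map
$h^1(A_0)\to h^1(A_0^\vee)=h^1(A_0)^\vee(-1)$, that is, a pairing on $h^1(A_0)$.
We call this a \emph{polarization form} when $\mu$ is a polarization of
$A_0^\vee$.

\begin{lemma}\label{pos}
Assume {\rm(I)} also. Let $Y$ be a smooth projective variety over $\F$ with an
ample class, let $A_0$ be an abelian variety over $\F$, and let
$\iota\colon h^1(A_0)\to h^{2r+1}(Y)(r)$ be a monomorphism. Then some nonzero
rational multiple of $\iota^*\psi_Y$ is a polarization form.
\end{lemma}

\begin{proof}
Choose a polarization $\lambda$ of $A_0$. On $h^1(A_0)$, the form $\psi_{A_0}$
is a nonzero rational multiple of the pairing defined by $\lambda^{-1}$, and
transposition with respect to it is the Rosati involution. Write $u'$ for the
transpose of a correspondence $u$ with respect to the forms $\psi$. The standard
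conjectures imply that $u'$ is algebraic and that $\Tr(u'u)>0$ for $u\ne0$
(Kleiman 1968, 3.11).

Put $\beta=\iota'\iota$, so that
$\iota^*\psi_Y(a,b)=\psi_{A_0}(a,\beta b)$. Then $\beta'=\beta$. On taking
$u=\iota\alpha$, we find that $\Tr(\alpha'\beta\alpha)>0$ for every nonzero
$\alpha\in\End(h^1(A_0))$. Hence $\beta$ is invertible and its eigenvalues are
positive. The symmetric elements with this property are those that correspond to
rational ample classes (Mumford 1970, \S 21).
\end{proof}

\section{Abelian schemes over a power series ring}

No conjecture is assumed in this section. We use the notations of \ref{iso}.

Recall that a Dieudonn\'e crystal over $R$ is given by a finite free $S$-module
$M$ with a topologically quasi-nilpotent connection and an injective horizontal
map $\Phi\colon\sigma^*M\to M$ whose image contains $pM$. The contravariant
Dieudonn\'e functor $\mathbb{D}$ is an anti-equivalence from $p$-divisible
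groups over $R$ to Dieudonn\'e crystals (de Jong 1995, Main Theorem 1 and
2.4.4). It is compatible with duality, and
$\mathbb{D}(\cA[p^\infty])=H^1_{\mathrm{crys}}(\cA/S)$ for an abelian scheme
$\cA$ (Berthelot, Breen, and Messing 1982).

\begin{lemma}\label{lattice}
Let $\cN$ be an $F$-isocrystal over $R$ whose generic fibre has its slopes in
$[0,1]$. Then $\cN$ is isomorphic to $\mathbb{D}(G)[1/p]$ for some $p$-divisible
group $G$ over $R$.
\end{lemma}

\begin{proof}
Write $\cN=M[1/p]$ as in \ref{iso}, and let
$\Phi_n\colon\sigma^{n*}\cN\to\cN$ be the $n$th iterate of $\Phi$. By the
Dieudonn\'e--Manin classification, the generic fibre contains a lattice stable
under $F$ and $pF^{-1}$. Hence the matrices of the maps $\Phi_n$ and
$p^n\Phi_n^{-1}$ have bounded denominators over $W(\Omega)$. Because
$S/pS\to\Omega$ is injective, an element of $S[1/p]$ lies in $S$ when its image
lies in $W(\Omega)$. There is therefore a $c$ such that
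\[
p^{n+c}M\subset\Phi_n(\sigma^{n*}M)\subset p^{-c}M\qquad\text{for all }n\ge0 .
\]
Put
\[
M_1=\sum_{n\ge0}\Phi_n(\sigma^{n*}M),\qquad
M_2=\bigcap_{n\ge0}p^{-n}\Phi_n(\sigma^{n*}M_1).
\]
Both modules are stable under the connection, and they lie between $p^cM$ and
$p^{-c}M$. Moreover $\Phi(\sigma^*M_1)\subset M_1$, and so the modules
$\Phi_n(\sigma^{n*}M_1)$ decrease with $n$. As $S$ is finite and free over
itself by way of $\sigma$, the functor $\sigma^*$ commutes with intersections,
and so
\[
\Phi(\sigma^*M_2)=\bigcap_{n\ge0}p^{-n}\Phi_{n+1}(\sigma^{(n+1)*}M_1).
\]
The right hand side is contained in $M_2$ and contains $pM_2$. These properties
pass to the reflexive hull of $M_2$, which is free. The connection on it is
topologically quasi-nilpotent because it is commensurable with $M$. It is
therefore a Dieudonn\'e crystal.
\end{proof}

\begin{proposition}\label{lift}
Let $\cN$ be as in the lemma, and let $\psi\colon\cN\to\cN^\vee(-1)$ be a
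morphism of $F$-isocrystals. Let $A_0$ be an abelian variety over $\F$, and let
$\iota\colon H^1_{\mathrm{crys}}(A_0/W)[1/p]\to\cN_0$ be an isomorphism of
$F$-isocrystals such that $\iota^*\psi_0$ is a polarization form. Then, after
$A_0$ has been replaced by an isogenous variety, it lifts to a projective
abelian scheme $\cA$ over $R$ such that $\iota$ extends to an isomorphism of
$F$-isocrystals $\cH^1(\cA)\to\cN$.
\end{proposition}

\begin{proof}
Write $\cN=\mathbb{D}(G)[1/p]$. Then $\iota$ is a quasi-isogeny between $G_0$
and $A_0[p^\infty]$. After changing $A_0$ by a quasi-isogeny, we may suppose it
to be an isomorphism. By the theorem of Serre and Tate (Katz 1981, 1.2.1), $G$
determines a formal abelian scheme $\mathfrak{A}$ over $R$ lifting $A_0$.

After multiplying $\psi$ by a positive integer, we may suppose that it comes
from a homomorphism $G^\vee\to G$, and that the special fibre of this
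homomorphism is induced by a polarization $\mu\colon A_0^\vee\to A_0$. By the
same theorem, $\mu$ lifts to a homomorphism $\mathfrak{A}^\vee\to\mathfrak{A}$.
The pull-back of the Poincar\'e bundle along its graph is a line bundle on
$\mathfrak{A}^\vee$ that is ample on the special fibre. Grothendieck's existence
theorem now shows that $\mathfrak{A}^\vee$ is the completion of a projective
abelian scheme. We take $\cA$ to be its dual.
\end{proof}

\begin{notes}
Lemma \ref{lattice} is a variant of Katz 1979, 2.6.1. Krishnamoorthy and P\'al
(2021) use a global form of it, together with Serre--Tate theory, to extend an
abelian scheme from an ample curve. In mixed characteristic, Volkov (2005)
combines the theorems of Honda--Tate and Serre--Tate to realize $p$-adic
representations in abelian varieties over $\Q_p$.
\end{notes}

\section{Representations of weight one}

In this section we assume (T), (I), and (V), and we prove Theorem \ref{A}.

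Let $V$ be an irreducible effective representation occurring in $H^i(X)(r)$,
where $i=2r+1$. By \ref{mot}, it occurs in $H(N)$ for a simple summand $N$ of
$h^i(X)(r)$, and by Lemma \ref{conj} the whole of $H(N)$ is effective. Let $e$
be a cycle on $X\times X$ representing the projector onto $N$, and fix an ample
class on $X$.

\paragraph{The choice of an arc.}
Choose a model $U$ over which $X$ extends to a smooth projective scheme $\cX$,
and over which the ample class and the cycles $e$ and $*$ extend. After
shrinking $U$, we may suppose that
\begin{itemize}
\item the eigenvalues of $F_x$ on $H(N)$ are integral for all closed $x\in U$;
\item the Newton polygon of $H^i_{\mathrm{crys}}$ is the same for all geometric
fibres of $\cX/U$ (Katz 1979, 2.3.1; Crew 1986);
\item there is an \'etale map $U\to\mathbb{A}^n$.
\end{itemize}
Choose an $\F$-point of $U$, lying over a closed point $x$, and let
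$(a_1,\dots,a_n)$ be its image in $\mathbb{A}^n$. Choose $u_1,\dots,u_n\in tR$
algebraically independent over $\F$. The $R$-point $(a_j+u_j)$ of $\mathbb{A}^n$
lifts to a morphism $\Spec R\to U$. It sends the closed point to $x$ and the
generic point to the generic point. We may therefore regard $\bar K$ as a
subfield of $\Omega$. Let $Y$ be the pull-back of $\cX$ to $R$.

\paragraph{The closed fibre.}
The cycle $e_x$ is a projector on the fibre $\cX_x$, and it defines a motive
$N_x$ over the residue field of $x$. By Lemma \ref{honda}, after extending the
base field to $\F$ we have an abelian variety $A_0$ and an isomorphism
\[
\iota\colon h^1(A_0)\longrightarrow N_x\subset h^i(Y_0)(r).
\]
By Lemma \ref{pos}, there is a nonzero rational multiple $\psi$ of $\psi_X$
whose pull-back by $\iota$ is a polarization form.

\paragraph{The deformation.}
The cycle $e$ acts on the $F$-isocrystal $\cH^i(Y)(r)$. On the special fibre,
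$e^2-e$ is numerically trivial, and so it acts as zero there. Since it is
horizontal, it acts as zero on $\cH^i(Y)(r)$. Thus
\[
\cH^i(Y)(r)=\cN\oplus\cN',\qquad \cN=\operatorname{Im}(e),\quad
\cN'=\operatorname{Ker}(e).
\]
For each summand, the special Newton polygon lies on or above the generic one
and has the same end points (Katz 1979, 2.3.1). The sum of the squares of the
slopes therefore does not increase under specialization, and it decreases unless
the two polygons are equal. For $\cN\oplus\cN'$ it is unchanged, by our choice
of $U$. Hence the generic slopes of $\cN$ are those of $\cN_0$. These lie in
$[0,1]$, because $\iota$ identifies $\cN_0$ with
$H^1_{\mathrm{crys}}(A_0/W)[1/p]$.

The form $\psi$ is given by a cycle over $U$, and so it defines a morphism
$\cN\to\cN^\vee(-1)$. Proposition \ref{lift} now applies. After changing $A_0$
by an isogeny, we obtain a projective abelian scheme $\cA$ over $R$ lifting
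$A_0$ and an isomorphism
\begin{equation}\label{hor}
\cH^1(\cA)\longrightarrow\cN\subset\cH^i(Y)(r)
\end{equation}
extending $\iota$.

\paragraph{The correspondence.}
Let $g=\dim A_0$. The morphism $\iota$ is a cycle of codimension $g+r$ on
$A_0\times Y_0$, acting as zero on $h^j(A_0)$ for $j\ne1$. By the K\"unneth
formula and Poincar\'e duality, (\ref{hor}) is a horizontal section of
$\cH^{2g+2r}(\cA\times_RY)$ whose value at $t=0$ is the class of this cycle. By
(V), there is a cycle $z$ on $\cA\times_RY$ whose restriction $z_0$ has the same
crystalline class as $\iota$. Then $z_0$ and $\iota$ are numerically equivalent,
and so they have the same $l$-adic class. By smooth and proper base change, the
geometric generic fibre of $z$ defines an isomorphism
\begin{equation}\label{gen}
H^1_{\mathrm{et}}(\cA_\Omega,\Ql)\longrightarrow
H(N)\subset H^i_{\mathrm{et}}(X_\Omega,\Ql)(r)=H^i(X)(r).
\end{equation}

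\paragraph{Descent.}
The abelian variety $\cA_\Omega$ and the cycle $z_\Omega$ are defined over a
smooth $\bar K$-subalgebra of $\Omega$, with spectrum $T$ say. Over $T$, the
cycle defines a map from the lisse sheaf $R^1$ of the abelian scheme to the
constant sheaf $H^i(X)(r)$. By (\ref{gen}), it is an isomorphism onto $H(N)$ at
the generic point, and hence at every point. On specializing at a
$\bar K$-point of $T$, we obtain a finite extension $K'$ of $K$, an abelian
variety $A'$ over $K'$, and a cycle over $K'$ inducing an isomorphism of
$G_{K'}$-modules $H^1(A')\to H(N)$.

Let $K''$ be the separable closure of $K$ in $K'$. For large $m$, the variety
$A'^{(p^m)}$ comes from an abelian variety $A''$ over $K''$, and it is isogenous
to $A'$. Let $A$ be the Weil restriction of $A''$ to $K$. Then $H^1(A)$ is the
representation induced from the restriction of $H(N)$ to $G_{K''}$, and so it
contains $H(N)$. This proves Theorem \ref{A}.\qed

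\subsection*{Complement}

\begin{para}\label{nec}
Hypothesis (V) was used only for the cycle $\iota$ on $A_0\times Y_0$. This case
of it is necessary. Indeed, assume (T) and (I), and suppose that $V$ occurs in
the $H^1$ of an abelian variety. By (\ref{ff}), $N$ is then isomorphic to
$h^1(A)$ for some abelian variety $A$ over $K$. Shrink $U$ so that $A$ and the
isomorphism extend over it, and construct $\cA$ as above. Now $\iota$ is given
by a quasi-isogeny between the special fibres of $A_R$ and $\cA$. By
(\ref{hor}), a multiple of it lifts to the $p$-divisible groups, and hence to
the abelian schemes. Thus $\iota$ lifts to a cycle on $\cA\times_RY$.
\end{para}

\begin{notes}
Over number fields there are conditional theorems of the same kind, in which
the abelian variety is supplied by Riemann's theorem and descended by means of
the Hodge conjecture or its absolute form. See Blasius 2004, and Patrikis,
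Voloch, and Zarhin 2016.
\end{notes}

\section{Narrow representations}

A Weil $p$-number $\gamma$ defines a character $\chi_\gamma$ of $G_K$, which
factors through $\Gal(\F/\F_p)$ and sends the geometric Frobenius to $\gamma$.
The next lemma is the device used in Milne and Ramachandran 2009, 1.7 and 2.1.

\begin{lemma}\label{root}
If $\gamma$ is an integral Weil $p$-number of weight $m\ge1$, then $\chi_\gamma$
occurs in $H^m(B_K)$ for some abelian variety $B$ over $\F_p$. Consequently,
$\chi_\gamma$ is geometric for every Weil $p$-number $\gamma$.
\end{lemma}

\begin{proof}
By Honda's theorem, an $m$th root of $\gamma$ is an eigenvalue of Frobenius on
$H^1$ of an abelian variety $B_1$. Take $B=B_1^m$. For the last statement,
multiply $\gamma$ by a large power of $p$.
\end{proof}

\begin{proposition}\label{narrow}
Assume {\rm(T)}, {\rm(I)}, and {\rm(V)}. Let $V$ be an irreducible geometric
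representation that is narrow and effective of weight $w$. Then $V$ occurs in
$H^w(Y)$ for some smooth projective variety $Y$ over $K$. If $w\ge1$, then $Y$
can be taken to be an abelian variety.
\end{proposition}

\begin{proof}
Let $V$ occur in $H^i(X)(r)$. Suppose first that $w=0$. Then $F_x$ is
semisimple, and its eigenvalues on $V$ are roots of unity of degree at most
$\dim H^i(X)$. By the Chebotarev density theorem, the image of $G_K$ has finite
exponent, and so it is finite. We can take $Y$ to be the spectrum of a finite
Galois extension of $K$.

Now let $w\ge1$, and work on a sufficiently small model. By Lemma \ref{conj},
the characteristic polynomials of the $F_x$ on $V$ have coefficients in a number
field. As their roots are Weil numbers, we may take this to be a CM-field $E$.
The set of slopes of $V$ for a valuation of $\Qal$ then depends only on the
place $v|p$ that it induces on $E$. This set is finite, because its elements are
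slopes of the crystalline cohomology of the fibres of $X$, shifted by $r$ (Katz
and Messing 1974). Let $a_v$ and $b_v$ be its least and greatest elements. Then
\[
0\le a_v\le b_v\le w,\qquad b_v-a_v\le1,\qquad a_{\bar v}=w-b_v .
\]
It follows that the interval
\[
I_v=[\max(0,b_v-1),\ \min(w-1,a_v)]
\]
is nonempty and that $I_{\bar v}=w-1-I_v$. Its midpoint $c_v$ is rational, and
$c_v+c_{\bar v}=w-1$.

For a suitable $n\ge1$, there is an $a\in E$ that is a unit away from $p$ and
has $\ord_v(a)=nc_v\ord_v(p)$ for all $v|p$. Let $\gamma$ be a $2n$th root of
$p^{n(w-1)}a/\bar a$. If $w=1$, then all $c_v$ are zero, and we take $\gamma=1$.
In every case, $\gamma$ is a Weil $p$-number of weight $w-1$ with slope $c_v$ at
the places over $v$. It is integral because $c_v\ge0$.

The representation $V\otimes\chi_\gamma^{-1}$ is irreducible of weight one, and
it is geometric by Lemma \ref{root}. It is effective because $a_v-c_v\ge0$. By
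Theorem \ref{A}, it occurs in $H^1(A)$ for some abelian variety $A$. This
completes the proof when $w=1$. When $w\ge2$, let $B$ be as in Lemma \ref{root}.
Then $V$ occurs in $H^1(A)\otimes H^{w-1}(B_K)\subset H^w(A\times B_K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $V\subset H^i(X)$ be irreducible and narrow, with $V(r)$ effective. By the
proposition and \ref{tate}(a), there is a connected smooth projective $Y$ and an
equivariant map $H^{i-2r}(Y)(-r)\to H^i(X)$ with image $V$. By \ref{tate}(b),
this map is a $\Ql$-linear combination of maps defined by cycles of codimension
$\dim Y+r$ on $Y\times X$. The support of such a cycle projects to a closed
subset $Z$ of codimension at least $r$ in $X$. The class of the cycle vanishes
on $Y\times(X\smallsetminus Z)$, and so the image of the map it defines vanishes
on $X\smallsetminus Z$. Hence $V\subset N^rH^i(X)$. The last assertion of the
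theorem follows from Example \ref{ex}.
\end{proof}

\begin{corollary}
Assume {\rm(T)}, {\rm(I)}, and {\rm(V)}. Then Conjecture \ref{GTC} holds, for
all $i$ and $r$, for every smooth projective variety of dimension $d\le3$ over
a finitely generated field of characteristic $p$.
\end{corollary}

\begin{proof}
We may suppose that $r\ge1$ and, by Theorem \ref{B}, that $i\ge2r+2$. Then
$i-d\ge r$, and the hard Lefschetz theorem shows that $H^i(X)=N^{i-d}H^i(X)$.
\end{proof}

\section{Global function fields}

In this section, $K$ is the function field of a curve $C$ over a finite field.
Here the requirement that $V$ be geometric can be dropped.

\begin{para}\label{laff}
Let $V_0$ be an irreducible representation of rank $n$ whose determinant has
finite order. Lafforgue (2002, Chapter VI and Th\'eor\`eme VII.6) proves that
$V_0$ has weight $0$, and that $V_0\boxtimes V_0^\vee(1-n)$ occurs in the
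compactly supported cohomology of a stack of shtukas of finite type over the
generic point of $C\times C$. We can pass to the coarse moduli space, stratify
it, and restrict to $C\times\{y\}$ for a general closed point $y$. It follows
that, for some Weil $p$-number $\gamma$, the representation
$V_0\otimes\chi_\gamma$ occurs in the compactly supported cohomology of a
variety over $K$.
\end{para}

The following consequence is well known, and it needs no conjecture.

\begin{lemma}\label{geom}
Every irreducible representation of $G_K$ of weight $w$ is geometric.
\end{lemma}

\begin{proof}
By class field theory, such a representation is the twist of a $V_0$ as in
\ref{laff} by a character of $\Gal(\F/\F_p)$ (Deligne 1980, 1.3.4). On comparing
eigenvalues at one point, we see that this character is $\chi_\delta$ for a Weil
$p$-number $\delta$. In view of Lemma \ref{root}, it remains to show that an
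irreducible constituent of the compactly supported cohomology of a variety is
geometric. By de Jong 1996, 4.1, and induction on the dimension, it occurs in
the cohomology of a $K$-scheme that is smooth and projective over a finite
extension of $K$. After a Frobenius twist, we may take this extension to be
separable, and then the scheme is smooth and projective over $K$.
\end{proof}

\begin{theorem}\label{HT}
Assume {\rm(T)}, {\rm(I)}, and {\rm(V)}. The map sending $A$ to the set of
irreducible constituents of $H^1(A)$ is a bijection from the isogeny classes of
simple abelian varieties over $K$ to the conjugacy classes of irreducible
effective representations of $G_K$ of weight one.
\end{theorem}

\begin{proof}
If $A$ is simple, then so is $h^1(A)$, and so the map is well defined by Lemma
\ref{conj}. It is injective by (\ref{ff}), and it is surjective by Lemma
\ref{geom} and Theorem \ref{A}.
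\end{proof}

\begin{corollary}
Assume {\rm(T)}, {\rm(I)}, and {\rm(V)}. Every irreducible representation of
$G_K$ of rank two with determinant $\Ql(-1)$ occurs in $H^1(A)$ for some abelian
variety $A$ over $K$.
\end{corollary}

\begin{proof}
The representation is $V_0\otimes\chi_{\sqrt p}$ with $\det V_0$ trivial. As
$V_0$ has weight $0$ and slopes in $[-\frac12,\frac12]$ (Lafforgue 2002, VII.6),
the representation is effective of weight one.
\end{proof}

The corollary includes the everywhere unramified representations, to which
Drinfeld's construction does not apply.

\section*{References}
\begin{small}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Ambrosi, E. 2018. A note on the behaviour of the Tate conjecture under
finitely generated field extensions. \emph{Pure Appl. Math. Q.} 14.
\item Berthelot, P., Breen, L., and Messing, W. 1982. \emph{Th\'eorie de
Dieudonn\'e cristalline II}. Lecture Notes in Math. 930, Springer.
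\item Berthelot, P. and Ogus, A. 1978. \emph{Notes on crystalline cohomology}.
Princeton University Press.
\item Blasius, D. 2004. Elliptic curves, Hilbert modular forms, and the Hodge
conjecture. In \emph{Contributions to automorphic forms, geometry, and number
theory}. Johns Hopkins University Press.
\item Bloch, S., Esnault, H., and Kerz, M. 2014. $p$-adic deformation of
algebraic cycle classes. \emph{Invent. Math.} 195.
\item Crew, R. 1986. Specialization of crystalline cohomology. \emph{Duke Math.
J.} 53.
\item de Jong, A. J. 1995. Crystalline Dieudonn\'e module theory via formal and
rigid geometry. \emph{Publ. Math. IH\'ES} 82.
\item de Jong, A. J. 1996. Smoothness, semi-stability and alterations.
\emph{Publ. Math. IH\'ES} 83.
\item Deligne, P. 1968. Th\'eor\`eme de Lefschetz et crit\`eres de
d\'eg\'en\'erescence de suites spectrales. \emph{Publ. Math. IH\'ES} 35.
\item Deligne, P. 1980. La conjecture de Weil II. \emph{Publ. Math. IH\'ES} 52.
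\item Drinfeld, V. 1977. Elliptic modules II. \emph{Mat. Sb.} 102.
\item Drinfeld, V. and Kedlaya, K. 2017. Slopes of indecomposable
$F$-isocrystals. \emph{Pure Appl. Math. Q.} 13.
\item Grothendieck, A. 1968. Le groupe de Brauer III. In \emph{Dix expos\'es sur
la cohomologie des sch\'emas}. North-Holland.
\item Grothendieck, A. 1969. Hodge's general conjecture is false for trivial
reasons. \emph{Topology} 8.
\item Honda, T. 1968. Isogeny classes of abelian varieties over finite fields.
\emph{J. Math. Soc. Japan} 20.
\item Jannsen, U. 1992. Motives, numerical equivalence, and semi-simplicity.
\emph{Invent. Math.} 107.
\item Katz, N. 1979. Slope filtration of $F$-crystals. \emph{Ast\'erisque} 63.
\item Katz, N. 1981. Serre--Tate local moduli. In \emph{Surfaces alg\'ebriques}.
Lecture Notes in Math. 868, Springer.
\item Katz, N. and Messing, W. 1974. Some consequences of the Riemann hypothesis
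for varieties over finite fields. \emph{Invent. Math.} 23.
\item Kleiman, S. 1968. Algebraic cycles and the Weil conjectures. In \emph{Dix
expos\'es sur la cohomologie des sch\'emas}. North-Holland.
\item Kleiman, S. 1994. The standard conjectures. In \emph{Motives}. Proc.
Sympos. Pure Math. 55, Part 1.
\item Krishnamoorthy, R. and P\'al, A. 2021. Rank 2 local systems and abelian
varieties. \emph{Selecta Math.} 27. arXiv:1809.02106.
\item Krishnamoorthy, R. and P\'al, A. 2022. Rank 2 local systems and abelian
varieties II. \emph{Compositio Math.} 158. arXiv:2003.07831.
\item Lafforgue, L. 2002. Chtoucas de Drinfeld et correspondance de Langlands.
\emph{Invent. Math.} 147.
\item Milne, J. S. 1994. Motives over finite fields. In \emph{Motives}. Proc.
Sympos. Pure Math. 55, Part 1.
\item Milne, J. S. and Ramachandran, N. 2009. Motivic complexes over finite
fields and the ring of correspondences at the generic point. \emph{Pure Appl.
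Math. Q.} 5. arXiv:math/0607483.
\item Morrow, M. 2019. A variational Tate conjecture in crystalline cohomology.
\emph{J. Eur. Math. Soc.} 21. arXiv:1408.6783.
\item Mumford, D. 1970. \emph{Abelian varieties}. Oxford University Press.
\item Ogus, A. 1984. $F$-isocrystals and de Rham cohomology II: convergent
isocrystals. \emph{Duke Math. J.} 51.
\item Patrikis, S., Voloch, J. F., and Zarhin, Yu. 2016. Anabelian geometry and
descent obstructions on moduli spaces. \emph{Algebra Number Theory} 10.
\item Tate, J. 1994. Conjectures on algebraic cycles in $l$-adic cohomology. In
\emph{Motives}. Proc. Sympos. Pure Math. 55, Part 1.
\item Volkov, M. 2005. A class of $p$-adic Galois representations arising from
abelian varieties over $\Q_p$. \emph{Math. Ann.} 331.
\end{list}
\end{small}

\end{document}
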